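\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Lop}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Domain wall junctions and Spin(7)-instantons\\
over homogeneous nearly K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An invariant ansatz reduces the Spin(7)-instanton equations on
$\R^2\times G/H$, with $G/H$ nearly K\"ahler, to an equation for one complex
scalar. Harland and Popov asked whether this equation has domain wall
junctions. We construct and classify the junctions of finite tension which
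tend to a flat vacuum at one end. There is exactly one with any $d$
prescribed zeros, and it joins $3d$ walls. We also construct periodic
solutions, and show that the topologically non-trivial vortices suggested by
the same authors do not exist for the nearly K\"ahler structure.
\end{abstract}

\section{Introduction}

First-order Yang-Mills equations in more than four dimensions go back to
Corrigan et al.\ \cite{CDFN}, and entered geometry through the work of
Donaldson and Thomas \cite{DT}. In eight dimensions they are the
Spin(7)-instanton equations. Flux compactifications lead one to consider them
on manifolds with torsion, such as the product of a plane with a nearly
K\"ahler coset space $G/H$.

Invariant instantons on $\R^2\times G/H$ were studied in \cite{HILP,HP}, and
reductions to quiver vortex equations were derived in \cite{PS}. For the nearly
K\"ahler structure, the solutions in \cite{HILP,HP} depend on one variable only,
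as do those on cones and cylinders in \cite{cones}. Harland and Popov
\cite[section 8]{HP} found two-dimensional solutions after squashing the coset,
and posed two questions about the unsquashed case. Does the equation
\begin{equation}\label{eq}
\pa_{\bar z}u=u-\bar u^2
\end{equation}
have domain wall junctions? Do its gauged versions have solutions which tend to
the vacuum at infinity with non-zero winding number? To our knowledge both
questions have remained open.

Junctions are familiar in Wess-Zumino models \cite{WZ}, and have been
constructed rigorously for Allen-Cahn systems \cite{AC}; recent uniqueness
results appear in \cite{Jac}. These results do not apply to (\ref{eq}). Its
superpotential is not holomorphic, and all walls between its flat vacua are
parallel, so that a junction cannot have the usual shape of a letter Y.

We show that junctions nevertheless exist, and that they are classified by
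their zeros, as in Taubes' theorem on abelian vortices \cite{Taubes}. This gives
a family of two-dimensional Spin(7)-instantons with $2d$ real parameters for
every $d\geq1$. The answer to the second question is negative. Our methods draw
on Floer's energy identity \cite{Floer}, on winding numbers for Cauchy-Riemann
equations \cite{Vekua,BMV}, and on the counting of critical points from boundary
data due to Alessandrini and Magnanini \cite{AM}.

The article is organised as follows. Section \ref{s2} introduces the equations
and states the main theorem. Section \ref{s3} describes solutions at infinity.
In section \ref{s4} we construct solutions on a cylinder and obtain junctions by
decompactifying it. Uniqueness is proved in section \ref{s5}, vortices are
discussed in section \ref{s6}, and section \ref{s7} contains some closing
remarks.

\section{The Spin(7)-instanton equations}\label{s2}

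\subsection{Invariant gauge fields and junctions}

Let $M=G/H$ be $S^6$, $S^3\times S^3$, $\C\mathbb P^3$ or
${\rm SU}(3)/{\rm U}(1)^2$, with nearly K\"ahler structure scaled so that
$\dd\omega=3\Imag\Omega$ and $\dd\Omega=2\omega\wedge\omega$. Let $z=x+\im y$.
The instanton equation on $\R^2\times M$ is $*\F=-\Sigma\wedge\F$, where
\begin{equation}\label{Sigma}
\Sigma=\re(\Omega\wedge\dd z)+\tfrac12(\omega+\dd x\wedge\dd y)^2 .
\end{equation}
A constant phase in the first term can be absorbed by rotating $z$.

We quote the following from \cite{HILP} and \cite[section 8]{HP}. There is a
$G$-invariant ansatz with gauge group $G$, depending on a complex function
$\phi(z)$, for which the instanton equation is (\ref{eq}) with $u=\bar\phi$. The
mixed components of $\F$ are proportional to $\dd\phi$. Along $M$, its
$(2,0)+(0,2)$-part has norm proportional to $|u-\bar u^2|$, and its $(1,1)$-part
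is proportional to $1-|u|^2$. Thus $u=0$ is the canonical connection, and
$u=1,\tau,\bar\tau$, with $\tau=e^{2\pi\im/3}$, are flat. We call the latter the
\emph{flat vacua}.

The flat vacua span a closed triangle $\Delta$ of area $|\Delta|=3\sqrt3/4$. We
will see that every solution on $\C$ takes values in $\Delta$. The density
$|\F|^2$ is then comparable to
\[
e(u)=|\nabla u|^2+{\rm dist}(u,\{1,\tau,\bar\tau\})^2 .
\]
A solution has \emph{finite tension} if
$\sup_a\int_a^{a+1}\!\int_\R e(u)\,\dd y\,\dd x<\infty$. A \emph{junction} is a
non-constant solution of finite tension which tends to $1$ as $x\to+\infty$,
uniformly in $y$. The other two flat vacua are reached by the symmetry
$u\mapsto\tau u$. The basic domain wall, which runs from $1$ to $\bar\tau$, is
\[
K(y)=\frac{1+\bar\tau e^{\mu y}}{1+e^{\mu y}},\qquad\mu=2\sqrt3 .
\]

\begin{theorem}\label{main}
Taking the divisor of zeros defines a bijection from the set of junctions to
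$\bigsqcup_{d\geq1}{\rm Sym}^d\C$. A junction with $d$ zeros has the following
properties.
\begin{enumerate}
\item[(i)] It is a proper map of degree $d$ onto the interior of $\Delta$, and
$\int_\C|u_x|^2=d|\Delta|$.
\item[(ii)] It tends to $1$ as $|y|\to\infty$, uniformly for bounded $x$. There
are functions $y_1(x)<\dots<y_{3d}(x)$ such that, as $x\to-\infty$, one has
$y_j'\to0$, $y_{j+1}-y_j\to\infty$ and
\[
\sup_y\Big|u(x,y)-\prod_{j=1}^{3d}K(y-y_j(x))\Big|\to0 .
\]
\item[(iii)] If $d=1$, it is a diffeomorphism onto the interior of $\Delta$.
\end{enumerate}
\end{theorem}

In particular there is a triple junction, unique up to translation. Since
$1-|u|^2$ can be read off from the curvature, distinct junctions give
gauge-inequivalent instantons.

\subsection{Hamiltonian flow}

With $u=p+\im q$ and $W=|u|^2-\frac23\re u^3$, equation (\ref{eq}) reads
\begin{equation}\label{floer}
u_x+\im u_y=\nabla W(u),\qquad\nabla W=2(u-\bar u^2).
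\end{equation}
The function $V=\frac13-W=\frac13(1+2p)((1-p)^2-3q^2)$ is positive inside
$\Delta$ and vanishes on its edges. Solutions independent of $x$ are orbits of
the Hamiltonian flow $\Phi_y$ of the vector field $-\im\nabla W$. The orbits in
$\Delta$ are the four constants, the walls $\tau^jK(y-c)$, and closed orbits
$\gamma_h$ with $W=h\in(0,\frac13)$, which circle the origin clockwise. Each wall
has $\int|\nabla W|^2\dd y=\sqrt3$.

Let $A(h)$ be the area enclosed by $\gamma_h$, so that its period is
$T(h)=A'(h)$. In polar coordinates the orbit satisfies
$r=\sqrt h\,(1-\frac23r\cos3\theta)^{-1/2}$. Lagrange inversion gives
$r^2=\sum_{m\geq0}a_m\cos^m(3\theta)\,h^{1+m/2}$, with $a_0=1$ and all $a_m>0$.
The series converges for $h<\frac13$ by Pringsheim's theorem. On integrating over
$\theta$ the odd terms drop out, so $A(h)-\pi h$ is a power series with positive
coefficients starting at order $h^2$. Hence $T$ increases strictly from $\pi$.
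It tends to infinity as the orbit approaches the flat vacua.

\subsection{Bounds and zeros}

Put $\Lop=\nabla^2-4\pa_x$. Applying $4\pa_z$ to (\ref{eq}) gives
\begin{equation}\label{second}
\Lop u=8|u|^2u-4u-4\bar u^2 .
\end{equation}
For $\beta=-1-2p$ this implies $\Lop\beta=8(|u|^2-p)\beta$, so that
$\Lop\beta\geq2\beta^3$ wherever $\beta>0$. For $r\geq1$, the barrier
$b=3r^{3/2}/(r^2-|z-z_0|^2)$ satisfies $\Lop b<2b^3$ on the disc $|z-z_0|<r$.
The maximum principle gives $\beta(z_0)\leq3r^{-1/2}$, and hence $\beta\leq0$.
By symmetry, every solution on $\C$ takes values in $\Delta$.

If $\beta$ vanishes somewhere, it vanishes identically by the strong maximum
principle, and then (\ref{floer}) gives $u_x=0$. So a solution which depends on
$x$ takes values in the interior of $\Delta$. By elliptic regularity all
derivatives are uniformly bounded, and the set of solutions on $\C$ is compact
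in $C^\infty_{\rm loc}$.

We will often use the similarity principle \cite{Vekua}. If
$|\pa_{\bar z}\xi|\leq C|\xi|$ on a connected domain, then locally $\xi$ is a
holomorphic function times a continuous nowhere vanishing one. Unless
$\xi\equiv0$, its zeros are isolated, and the order of each equals its local
winding number. The argument principle and the theorems of Rouch\'e and Hurwitz
therefore hold for such functions. This applies to solutions of (\ref{eq}), to
their differences and to their directional derivatives.

\subsection{The energy identity}

The 1-form $\lambda=\frac12\Imag((\bar u-u^2)\dd u)$ satisfies
$\dd\lambda=\dd p\wedge\dd q$. Set $\alpha=\lambda(u_y)-V(u)$. Substituting
$u_y=\im(u_x-\nabla W)$ gives
\begin{equation}\label{energy}
|u_x|^2=\pa_x\alpha-\pa_y\big(\lambda(u_x)\big),\qquad
-4\alpha=\pa_xV+4V+|\nabla W|^2 .
\end{equation}
Both $\alpha$ and $\lambda(u_x)$ are $O(e(u))$, and
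$e(u)\leq C(|u_x|^2+|\nabla W|^2+V)$.

\section{Domain walls at infinity}\label{s3}

\begin{proposition}\label{structure}
Let $u$ have finite tension and depend on $x$. Then $u$ has a finite number
$d\geq1$ of zeros and satisfies Theorem \ref{main}(i). It tends to flat vacua as
$y\to\pm\infty$, uniformly for bounded $x$. If $v$ is the limit at $y=-\infty$,
then
\begin{equation}\label{walls}
\sup_y\Big|u(x,y)-v\prod_{j=1}^{n_\pm}K(y-y_j^\pm(x))\Big|\to0
\quad\text{as }x\to\pm\infty,
\end{equation}
with $n_--n_+=3d$. The functions $y_j^\pm$ are defined for $\pm x\geq R_0$, their
derivatives are square integrable and tend to zero, and their separations tend
to infinity.
\end{proposition}

\begin{proof}
Integrate (\ref{energy}) against a cut-off function which equals $1$ on the disc
of radius $r$, vanishes outside that of radius $2r$, and has gradient $O(1/r)$.
Finite tension gives $u_x\in L^2$. A limit of translates $u(\cdot+z_n)$ with
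$z_n\to\infty$ is therefore independent of $x$ and has finite tension. Thus
\[
\text{every such limit is a flat vacuum or a wall.}\tag{$*$}
\]
In particular $V(u)\to0$ at infinity. So $u$ is a proper map to the interior of
$\Delta$, and its degree is its number $d$ of zeros. The map
$z\mapsto\Phi_{-y}(u(z))$ is properly homotopic to $u$. Since $\Phi$ preserves
area, its Jacobian is $\det(u_x,\im u_x)=|u_x|^2$. Hence
$\int|u_x|^2=d|\Delta|$, and $d\geq1$.

The limits as $y\to\pm\infty$ exist because $e(u)$ is integrable on vertical
strips and $u$ is Lipschitz. Let $\Gamma$ be the set on which $u^3$ is real and
negative. The wall $\tau^jK(y-c)$ meets this condition only at $y=c$, where its
argument has negative derivative. By $(*)$, outside a large disc $\Gamma$ is a
smooth curve along which $\pa_y\arg u$ is bounded above by a negative constant,
and whose slope is $O(|u_x|)$. For $\pm x\geq R_0$ it therefore consists of a
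finite number $n_\pm$ of graphs $y=y_j^\pm(x)$. The statements about their
derivatives follow from interior estimates for the linear equation satisfied by
$u_x\in L^2$.

By $(*)$ again, $u$ approaches a single wall along each graph, so the
separations diverge. At points far from both $\Gamma$ and the origin it
approaches a flat vacuum. This proves (\ref{walls}). Finally, $\arg u$ changes by
$-2\pi n_\pm/3$ along a vertical line with $\pm x\geq R_0$. The argument
principle on a tall rectangle gives $n_--n_+=3d$.
\end{proof}

Junctions are the case $n_+=0$, $v=1$. This proves parts (i) and (ii) of
Theorem \ref{main}.

\section{Yang-Mills fields on $\R\times S^1\times M$}\label{s4}

Let $Z=\C/\im L\mathbb Z$ and $k=2\pi/L$.

\begin{theorem}\label{cyl}
Let $D$ be an effective divisor of degree $d\geq1$ on $Z$. There is a solution on
$Z$ with zero divisor $D$, which tends to a flat vacuum as $x\to+\infty$ and does
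not tend to $0$ as $x\to-\infty$, if and only if $L>\pi d$.
\end{theorem}

For any solution on $Z$, the function $S(x)=\int_0^L\alpha\,\dd y$ is bounded and
satisfies $S'=\int_0^L|u_x|^2\dd y$. So all limits of translates as
$x\to\pm\infty$ are $L$-periodic orbits of $\Phi$. The winding number $N(x)$ of
$u(x,\cdot)$ increases by one for each zero that $x$ passes. In the situation of
the theorem, some limit at $-\infty$ is non-zero and has winding number $-d$. It
must be a translate of $\gamma_h$ with $T(h)=L/d$, so $L>\pi d$. We now prove the
converse.

\subsection{Finite cylinders}

Let $Z_X=\{|x|\leq X\}$ contain $D=\sum z_j$ in its interior. Consider the linear
problem
\[
\pa_{\bar z}\zeta=g,\qquad\Imag\zeta=0\text{ at }x=X,\qquad
\re\zeta=0\text{ at }x=-X .
\]
Reflection in the two boundaries turns this into a problem for functions with
period $L$ in $y$ and antiperiod $4X$ in $x$. On these $\pa_{\bar z}$ is
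invertible, by Fourier series. So there is a unique solution
$\zeta=\mathcal Kg$. The operator $\mathcal K$ maps $L^\infty$ boundedly to
$W^{1,p}$ for $p<\infty$, and H\"older functions to $C^1(Z_X)$.

The function $\prod_j(1-e^{-k(z-z_j)})$ has divisor $D$ and winding number zero
at $x=X$. Multiplying it by $\exp(\chi-\mathcal K\chi_{\bar z})$ for a suitable
smooth $\chi$, we obtain a holomorphic function $f$ with divisor $D$, such that
$f>0$ at $x=X$ and $|f|=1$ at $x=-X$. We look for $u=fe^\zeta$ with
\begin{equation}\label{fix}
\zeta=t\,\mathcal K(1-\bar u^2/u),\qquad0\leq t\leq1 .
\end{equation}
The function $\bar u^2/u$, extended by zero at $u=0$, is Lipschitz in $u$. So the
right hand side is a compact continuous map of $\zeta\in C^0(Z_X)$, and any
solution is $C^1$ up to the boundary.

A solution with $t>0$ satisfies $u_{\bar z}=t(u-\bar u^2)$. Wherever $|u|>1$,
rescaling (\ref{second}) gives
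\[
(\nabla^2-4t\pa_x)|u|^2\geq8t^2(2|u|^4-|u|^3-|u|^2)>0 .
\]
At $x=X$ we have $u=p>0$ and $p_x=2t(p-p^2)$, which is negative if $p>1$. At
$x=-X$ we have $|u|=1$. Hence $|u|\leq1$ everywhere, and (\ref{fix}) bounds
$\zeta$ independently of $t$. The Leray-Schauder theorem \cite[Theorem 11.3]{GT}
now provides a solution with $t=1$.

\subsection{The infinite cylinder}

We must show that these solutions do not collapse to zero as $X\to\infty$. Let
$\delta=2-kd>0$, and let $m(x)$ be the mean of $\log|u|$ over the circle at $x$.
This function is continuous and vanishes at $-X$. Away from the zeros,
\[
m'=2+kN-\frac2L\int_0^L\re(\bar u^2/u)\,\dd y,\qquad-d\leq N\leq0 .
\]
Thus $|m'|\leq4+kd$ and $m'\geq\delta-2\max_y|u|$.

There is a constant $m_0>4+kd$, independent of $X$, such that $m(x)\leq-m_0$ and
$|x|\leq X-1$ imply $\max_y|u(x,y)|\leq\delta/4$. Otherwise, translates along a
sequence of counterexamples would converge on $\{|x|<1\}$ to a non-zero solution.
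On a circle avoiding its zeros $m$ would stay bounded, contradicting the
Lipschitz bound. So $m'>0$ wherever $m\leq-m_0$ in $|x|\leq X-1$. Since
$m>-m_0$ on $[-X,1-X]$, we conclude that $m\geq-m_0$ on $[-X,X-1]$.

A subsequence therefore converges to a solution on $Z$ with
$\max_y|u|\geq e^{-m_0}$ for every $x$. It has divisor $D$, and its winding
numbers at the two ends are $0$ and $-d$. Its limits at $+\infty$ are then flat
vacua, and by continuity they all coincide. Its limits at $-\infty$ are
translates of $\gamma_h$ with $T(h)=L/d$. This proves Theorem \ref{cyl}.

\subsection{Decompactification}

The solution just constructed has $S(+\infty)=0$. By convexity of $A$,
\[
-S(-\infty)=d\big(A(h)+T(h)(\tfrac13-h)\big)\leq d|\Delta| .
\]
So $\int_Z|u_x|^2\leq d|\Delta|$. With $I(x)=\int_0^LV\dd y$, the second identity
in (\ref{energy}) gives
\[
I'+4I+\int_0^L|\nabla W|^2\dd y=-4S\leq4d|\Delta|=3\sqrt3\,d .
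\]
Since $I$ is bounded, integrating against $e^{4x}$ from $-\infty$ shows that
$I\leq d|\Delta|$. Integrating over an interval then gives
\begin{equation}\label{tension}
\int_a^{a+\ell}\!\!\int|\nabla W|^2\,\dd y\,\dd x\leq3\sqrt3\,d\ell+d|\Delta| .
\end{equation}
None of these bounds depends on $L$.

Now fix a divisor $D$ of degree $d$ on $\C$ and let $L\to\infty$. A subsequence
converges to a solution $u$ on $\C$, which inherits the bounds by Fatou's lemma.
It has finite tension and is therefore not identically zero. By Hurwitz's theorem
its divisor is $D$, so it depends on $x$ and Proposition \ref{structure} applies.

Letting $a\to-\infty$ in (\ref{tension}) gives
$\sqrt3\,n_-\ell\leq3\sqrt3\,d\ell+d|\Delta|$ for every $\ell$. Hence
$n_-\leq3d$. Since $n_--n_+=3d$, we must have $n_+=0$. After multiplication by a
cube root of unity, $u$ is a junction with divisor $D$.

\section{Uniqueness of junctions}\label{s5}

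For two solutions $u,\tilde u$, put $g=e^{-6x}(u^3-\tilde u^3)$. Equation
(\ref{eq}) gives
\begin{equation}\label{g}
\pa_{\bar z}g=-3e^{-6x}(|u|^4-|\tilde u|^4) .
\end{equation}
Since $|u|,|\tilde u|\leq1$, this implies $|\pa_{\bar z}g|\leq4|g|$, and the
similarity principle applies to $g$.

\begin{proposition}\label{count}
If $u,\tilde u$ are junctions with $d$ zeros each, then $g$ either vanishes
identically or has at most $3d-1$ zeros, counted with multiplicity.
\end{proposition}

The rest of Theorem \ref{main} follows from this. If $u$ and $\tilde u$ have the
same divisor, then $g$ has at least $3d$ zeros. So $u^3=\tilde u^3$, and the
condition at $x=+\infty$ gives $u=\tilde u$.

For (iii), let $d=1$ and suppose that the derivative of $u$ in some direction $e$
has a zero. This derivative is not identically zero, because $u$ has just one
zero. Put $\tilde u=u(\cdot+te)$ with $t\neq0$ small. By Rouch\'e's theorem each
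of $u-\tilde u$, $u-\tau\tilde u$ and $u-\bar\tau\tilde u$ has a zero. Then $g$
has three zeros without vanishing identically, which is impossible. So $u$ is a
local diffeomorphism, and being proper of degree one it is a diffeomorphism.

We prove Proposition \ref{count} by contradiction. Put $n=3d$, and suppose that
$g$ has at least $n$ zeros in a fixed disc and none on its boundary. We will
estimate the winding number around a large contour.

\subsection{Choice of contour}

Let $y_j,\tilde y_j$ be the positions of the walls. Their derivatives are square
integrable, so the positions are $o(\sqrt{|x|})$. Let $r$ be large, and put
$\sigma=r^{-1/2}$. The function $\sum_j(y_j'^2+\tilde y_j'^2)$, restricted to
$x\leq-r/2$, has integral $o(1)$. By the Hardy-Littlewood inequality its maximal
function is $o(1/r)$ at some point $x_*\in[-2r,-r]$. Write $c_j=y_j(x_*)$ and
$\tilde c_j=\tilde y_j(x_*)$. There is then $\eps=\eps(r)\to0$ such that
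\begin{equation}\label{slow}
|c_j|\leq\eps/\sigma,\qquad|y_j(x)-c_j|\leq\eps\sigma|x-x_*|
\quad\text{for }x\leq-R_0,
\end{equation}
and likewise for $\tilde u$. For $x\leq-r/2$ the second bound follows from the
Cauchy-Schwarz inequality. For $x\geq-r/2$ it follows from
$y_j=o(\sqrt{|x|})$.

Choose a sequence $r\to\infty$ along which every difference $c_i-\tilde c_j$
converges in $[-\infty,\infty]$. After a small fixed translation of $\tilde u$ in
the $y$-direction, we may assume that none of these limits is zero. The
translation preserves the zero count in the disc, and it preserves (\ref{slow})
after enlarging $\eps$. Our contour is the boundary of the trapezium
\[
U=\{\,x_*<x<r,\quad|y|<\sqrt r+\sqrt3\,(x-x_*)\,\},
\]
with its corners smoothly rounded at unit scale.

\subsection{Asymptotics on the contour}

Let $\varphi=K^3-1$. This function has negative real part, and
\begin{equation}\label{tails}
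\varphi(y)\sim3(\bar\tau-1)e^{\mu y}\quad(y\to-\infty),\qquad
\varphi(y)\sim3(\tau-1)e^{-\mu y}\quad(y\to+\infty).
\end{equation}
We claim that, uniformly on the left and slanted sides of $U$ and on the two left
corners,
\begin{equation}\label{asym}
u^3-1=\sum_j\varphi(y-c_j)+o(1)\sum_je^{-\mu|y-c_j|}\qquad(r\to\infty).
\end{equation}
Within any fixed distance $Y$ of some $c_j$, this follows from (\ref{walls}). It
is therefore enough to obtain relative error $Ce^{-2Y}+o(1)$ elsewhere, with $C$
independent of $Y$.

Near a flat vacuum $v$, the function $w=\bar vu-1$ satisfies
$\Lop w=12w+O(|w|^2)$ by (\ref{second}). In particular $\Lop|w|\geq11|w|$ where
$w$ is small. We use the maximum principle for $\Lop-11$ and $\Lop-12$. It holds
on unbounded domains for functions growing no faster than $e^{|x|/2}$, by
comparison with $\cosh x\cosh y$.

\medskip\noindent\emph{Above the top wall.}
Put $s=x-x_*$ and $t=y-c_n$, and let
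$\mathcal R_Y=\{t\geq Y+2\eps\sigma|s|\}$. By (\ref{slow}), points of
$\mathcal R_Y$ satisfy $y\geq y_n(x)+Y$ if $x\leq-R_0$, and $y\geq Y$ otherwise.
So there is a fixed $Y_0$ such that $w=u-1$ is small on $\mathcal R_{Y_0}$. The
function $e^{-3t}\cosh(\sigma s/2)$ is a supersolution of $\Lop-11$, and is
bounded below on $\pa\mathcal R_{Y_0}$ by a positive constant. Hence
\[
|w|^2\leq CQ\quad\text{on }\mathcal R_{Y_0},\qquad Q=e^{-6t}\cosh\sigma s .
\]
Let $\rho=w-(\tau-1)e^{-\mu t}$. We have $|(\Lop-12)\rho|\leq CQ$ and
$(\Lop-12)Q\geq20Q$, so $|\rho|+CQ$ is a subsolution of $\Lop-12$. We compare it
on $\mathcal R_Y$, for $Y\geq Y_0$, with the exact solution
\[
B=\sum_\pm e^{\pm2\sigma s-\mu_\pm t},\qquad
\mu_\pm=\sqrt{12\pm8\sigma-4\sigma^2}=\mu\pm\frac{2\sigma}{\sqrt3}+O(\sigma^2).
\]
On $\pa\mathcal R_Y$, for large $r$, we have
$B\geq\frac12e^{-\mu Y+3\sigma|s|/2}$ and $Q\leq e^{-6Y+\sigma|s|}$. There $\rho$
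is bounded, and on any bounded range of $\sigma s$ equations (\ref{walls}) and
(\ref{slow}) give $|\rho|\leq Ce^{-2\mu Y}+o(1)$. It follows that
\[
|\rho|+CQ\leq(Ce^{-2Y}+o(1))B
\]
on the boundary, and hence throughout $\mathcal R_Y$. On the part of the contour
in question $s-t/\sqrt3=O(1/\sigma)$ and $t=O(1/\sigma^2)$, so that
$B\leq Ce^{-\mu t}$. Since $u^3-1=3w+O(|w|^2)$, this is the required estimate.
The region below the bottom wall is treated using the symmetry
$u(z)\mapsto\overline{u(\bar z)}$.

\medskip\noindent\emph{Between two walls.}
Work on the rectangle $|s|\leq1/\sigma$, $c_j+Y\leq y\leq c_{j+1}-Y$. By
(\ref{slow}) the walls move by $o(1)$ over this range of $s$. Put
\[
E_\kappa=e^{-\kappa(y-c_j)}+e^{\kappa(y-c_{j+1})},\qquad
J=e^{-1/\sigma}\cosh s .
\]
Then $J\leq1$, $\Lop J\leq5J$, and $J\geq\frac12$ on the vertical sides. The
barrier $E_3+J$, used on the rectangle with $Y=Y_0$, gives
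$|w|^2\leq C(E_6+J)$. Now let
\[
\rho=w-(\tau-1)e^{-\mu(y-c_j)}-(\bar\tau-1)e^{\mu(y-c_{j+1})} .
\]
The function $|\rho|+C(E_6-J)$ is a subsolution of $\Lop-12$. Comparing boundary
values as above gives $|\rho|\leq(Ce^{-2Y}+o(1))E_\mu+CJ$. At $s=0$ we have
$J=o(E_\mu)$, because $c_{j+1}-c_j\leq2\eps/\sigma$. This proves (\ref{asym}).

\subsection{Rotation along the left side}

By (\ref{asym}), the function $e^{6x}g$ is modelled by
\[
P(y)=\sum_j\varphi(y-c_j)-\sum_j\varphi(y-\tilde c_j).
\]
Label the points $c_j$ by $+$ and the points $\tilde c_j$ by $-$. Arrange all
$2n$ of them in increasing order, and let $\ell\leq2n-1$ be the number of changes
of sign.

As $r\to\infty$ the points form clusters which recede from one another. Each
cluster is a single point, or a pair of opposite signs whose separation tends to
some $a\neq0$. Near a cluster, $P$ converges to $\pm\varphi$ or to
$\pm(\varphi(y)-\varphi(y-a))$. These functions never vanish, since $K^3$ is
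injective, and their tails are non-zero real multiples of those in (\ref{tails}).
Between clusters, $P$ is approximated by a sum of one tail along $\tau-1$ and one
along $\bar\tau-1$. These directions are linearly independent over $\R$. It
follows that $|P|$ is bounded below by a fixed multiple of
$\sum e^{-\mu|y-c|}$, summed over all $2n$ points. Therefore
\begin{equation}\label{gP}
g=e^{-6x}P(y)(1+o(1))
\end{equation}
on the part of the contour covered by (\ref{asym}).

The change in argument across a pair depends continuously on $a>0$ and has fixed
end directions, so it is independent of $a$. We may thus compute as if all the
points were far apart. The arguments of $\bar\tau-1$ and $\tau-1$ are $7\pi/6$
and $5\pi/6$. As $y$ increases, $\arg P$ changes by $-\pi/3$ across each point.
It changes by $\pi/3$ between points of equal sign, and by $-2\pi/3$ between
points of opposite sign. The total is $-\pi/3-\pi\ell$. Hence, on descending the
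left side of $U$,
\begin{equation}\label{left}
\arg g\text{ increases by at most }\tfrac\pi3+(2n-1)\pi+o(1).
\end{equation}

\subsection{Closing the contour}

The right hand side of (\ref{g}) is real, just as the $\bar z$-derivative of the
superpotential is real for a Wess-Zumino junction. So $g=\pa_z\eta$ for a real
function $\eta$. We normalise $\eta$ to vanish at $x=+\infty$, and then
$|\eta|\leq e^{-6x}$. By (\ref{g}),
\begin{equation}\label{eta}
\nabla^2\eta+\mathbf b\cdot\nabla\eta=0
\end{equation}
for a measurable vector field with $|\mathbf b|\leq8$.

On the upper slanted side and the upper left corner, (\ref{gP}) shows that $g$
points along $\pm(\tau-1)$ up to $o(1)$. The tangent there is $e^{\im\theta}$
with $\pi/3\leq\theta\leq\pi/2$. The tangential derivative
$2\re(e^{\im\theta}g)$ of $\eta$ therefore has fixed sign and size comparable to
$|g|$. The same holds on the lower side. On the left side and its corners
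$|g|\geq ce^{6r-2\mu\sqrt r}\to\infty$, whereas $|\eta|=O(e^{-6r})$ at the right
end of $U$. So each slanted side contains a point at which $|\eta|=e^{-r}$ and is
decreasing to the right. On the arc of $\pa U$ to the right of these two points,
$|\eta|\leq e^{-r}$.

Replace the boundary values of $\eta$ on this arc by a smooth function which
agrees with $\eta$ near the end points, is bounded by $e^{-r}$, and has at most
one critical point. Let $\hat\eta\in C^1(\overline U)$ solve (\ref{eta}) with the
new boundary values \cite[chapter 9]{GT}. If there is a critical point, we may
assume that the normal derivative of $\hat\eta$ does not vanish there. Indeed, by
Hopf's lemma this can be arranged by adding a small bump to the data elsewhere on
the arc.

The maximum principle gives $|\hat\eta-\eta|\leq2e^{-r}$. By interior and
boundary gradient estimates, $\pa_z\hat\eta-g\to0$ uniformly on the fixed disc
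and on the left side of $U$. The function $\pa_z\hat\eta$ obeys the similarity
principle, so for large $r$ it has at least $n$ zeros in $U$.

Let $\nu$ be the outward unit normal, viewed as a complex number, and put
$G=2\nu\,\pa_z\hat\eta$ on $\pa U$. The real part of $G$ is the normal derivative
of $\hat\eta$, and its imaginary part is minus the tangential derivative. On the
left side $G=-2g(1+o(1))$, so (\ref{left}) applies to $G$. On the rest of $\pa U$
the function $G$ is non-zero and is real at most once, so its argument increases
by at most $2\pi$. The total increase is at most $2\pi n+4\pi/3+o(1)$. Thus $G$
has winding number at most $n$, and $\pa_z\hat\eta$ has at most $n-1$ zeros in
$U$. This contradiction proves Proposition \ref{count} and completes the proof of
Theorem \ref{main}.

\section{Vortices and the growth of the action}\label{s6}

\subsection{Instantons with small action}

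The Yang-Mills action of a junction over a disc $D_r$ of radius $r$ grows
linearly in $r$. No non-flat instanton has slower growth, whether or not it is
invariant. The proof adapts a cut-off argument used by Huang \cite{Huang} on
cylinders over compact manifolds.

\begin{proposition}\label{flat}
Let $M$ be a compact nearly K\"ahler 6-manifold. A Spin(7)-instanton on
$\R^2\times M$ with compact gauge group and $\int_{D_r\times M}|\F|^2=o(r)$ is
flat.
\end{proposition}

\begin{proof}
Write $\F=\dd x\wedge E+\F'$, where $E$ and $\F'$ do not involve $\dd x$. The
part of (\ref{Sigma}) not involving $\dd x$ is
\[
\psi=\tfrac12\omega\wedge\omega-\Imag\Omega\wedge\dd y
=\dd\big(\tfrac14\re\Omega-\tfrac13\omega\wedge\dd y\big).
\]
The instanton equation includes $*_7E=-\psi\wedge\F'$ on $\R\times M$. Using an
invariant inner product on the Lie algebra, we obtain
$\langle\F\wedge\F\rangle\wedge\psi=-2|E|^2{\rm vol}$. The first factor is
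closed, and $\psi$ has a bounded primitive. Integrating against a cut-off
function gives
\[
\int_{D_r\times M}|E|^2\leq\frac Cr\int_{D_{2r}\times M}|\F|^2\to0 .
\]
So $E=0$, and by the Bianchi identity $|\F|$ is independent of $x$. Sublinear
growth then forces $\F=0$.
\end{proof}

\subsection{Invariant gauge fields on $\R^2\times{\rm SU}(3)/{\rm U}(1)^2$}

For the nearly K\"ahler structure, the equations of \cite[section 8.4]{HP} can be
written
\begin{equation}\label{flag}
(\pa_{\bar z}+\im a_{j\bar z})u_j=u_j-\bar u_k\bar u_l,\qquad
*\dd a_j=4|u_j|^2-2|u_k|^2-2|u_l|^2 .
\end{equation}
Here $\{j,k,l\}=\{1,2,3\}$, and the $a_j$ are real 1-forms with sum zero. The
equations for $\C\mathbb P^3$ are the special case $u_2=u_3$, $a_2=a_3$. The
non-zero vacua form the torus $|u_j|=1$, $u_1u_2u_3=1$, and they are flat
connections.

\begin{theorem}
A solution of (\ref{flag}) on $\R^2$ which approaches this torus at infinity is
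flat. In particular its winding numbers at infinity vanish.
\end{theorem}

\begin{proof}
Near infinity put $\rho_j=\log|u_j|$, $b_j=a_j+\dd\arg u_j$ and
$\Pi=\log(u_1u_2u_3)$, taking the principal branch. With
$g_j=1-e^{\bar\Pi-2\rho_j}$, equations (\ref{flag}) give
\[
\pa_{\bar z}\rho_j+\im b_{j\bar z}=g_j,\qquad
\pa_{\bar z}\Pi=\sum_jg_j,\qquad
\nabla^2\rho_j=*\dd a_j+4\re\pa_zg_j .
\]
To first order in $v=(\rho_1,\rho_2,\rho_3,\Imag\Pi)$ we have
$g_j=2\rho_j-\bar\Pi$, $\pa_{\bar z}\Pi=\Pi-2\bar\Pi$ and
$*\dd a_j=12\rho_j-4\re\Pi$. Substituting these gives
$\Lop v=12v+O(|v|^2+|v||\nabla v|)$. Outside a large disc, therefore,
\[
\Lop|v|^2\geq12|v|^2+|\nabla v|^2 .
\]
The maximum principle gives $|v|^2\leq Ce^{-|z|}$. Integrating the same
inequality against cut-off functions shows that $\nabla v$ is square integrable
near infinity. The first displayed equation bounds $b_j$, so that
$|\F|\leq C(|v|+|\nabla v|)$. The action is finite, and Proposition \ref{flat}
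applies. Flatness makes the $u_j$ covariantly constant, so they have no zeros and
no winding.
\end{proof}

\section{Conclusions}\label{s7}

We have answered the two questions of Harland and Popov on two-dimensional
solutions for the nearly K\"ahler structure. Domain wall junctions exist, and
those of degree $d$ are parametrised by ${\rm Sym}^d\C$. Isolated vortices do not
exist. A junction can be regarded as a collection of $d$ vortices to which $3d$
walls are attached. There are no doubly periodic networks of junctions, since
integrating (\ref{energy}) over a torus gives $u_x=0$.

Several problems are left open. We have not classified solutions with walls at
both ends, or solutions of infinite tension such as junctions involving the
canonical connection. We have not proved uniqueness on the cylinder. Finally, the
proof of Proposition \ref{flat} uses the exactness of $\psi$, so it does not
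exclude vortices for the squashed SU(3)-structures of \cite{HP}.

\end{document}
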